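\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\im}{im}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{\bf On the classification of strictly causal\\
flat complete Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Gichev and Morozov,
of flat complete Lorentzian manifolds that are strictly causal. It rests
on a direct proof of the following fact: if a group of isometries of
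Minkowski space has unbounded linear part and moves no point by a
timelike vector, then it preserves every member of a family of parallel
lightlike hyperplanes. Beyond linear algebra and elementary topology,
only Bieberbach's theorem is used.
\end{abstract}

\section{Introduction}

A flat complete Lorentzian manifold is a quotient $M=V/\Ga$ of Minkowski
space $V$ by a group of isometries acting freely and properly. Such
groups can be far from abelian; Margulis \cite{Mar} found free ones of
rank two. Causality changes the picture. Call $M$ strictly causal if it
has no closed causal curves and every point has a neighbourhood in which
its past and its future are closed. Gichev and Morozov \cite{GM} proved
that $\Ga$ is then virtually abelian and classified these manifolds up
to finite coverings: they are flat Euclidean vector bundles over
quotients by explicitly given unipotent groups.

We know of no proof of this classification other than the original one.
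The sequel \cite{GMe} by Gichev and Meshcheryakov starts from it, shows
that no covering is needed in the unipotent case, and decides when two
unipotent manifolds are isometric. Similar unipotent groups, acting on
domains in $V$, occur in Barbot's classification \cite{Barbot} of
globally hyperbolic flat spacetimes. That classification does not contain
the present one, since strictly causal manifolds need not be globally
hyperbolic.

Most of the work in \cite{GM} goes into showing that, if the linear part
of $\Ga$ is unbounded, then all vectors $\ga(v)-v$ are orthogonal to one
lightlike vector $v_0$. There $v_0$ is found by means of the trace form,
Engel's theorem and induction on dimension. The orthogonality is then
proved by contradiction: the stabilizer of the hyperplane $v_0^\bot$ is
shown to be virtually abelian, a normal abelian subgroup is extracted
with the help of the Zariski closure, and the powers and the normalizer
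of its parabolic elements are analysed.

Here both steps are done in half a page (Proposition~\ref{key}, which
takes the place of Lemmas 3--5, 7--10, 12, 14--17 and Proposition~3 of
\cite{GM}). A divergent sequence of linear parts has, after rescaling, a
limit of rank one, and $v_0$ spans its image. An element of $\Ga$ that
could move $v_0^\bot$ translates some line, and two distant points of
this line yield an inequality which passes to the limit and forbids the
motion. The argument needs no information on the structure of $\Ga$, not
even discreteness. The second simplification is a reformulation of strict
causality (Lemma~\ref{crit}). It visibly passes to subgroups, invariant
subspaces and bundles, and it gives at once the discreteness that
Bieberbach's theorem requires.

Several ideas are borrowed. From \cite{GM} we keep the reduction to a
Euclidean action on $v_0^\bot/\bbR v_0$, the distinction of two cases in
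Proposition~\ref{key} (compare Lemmas 8 and 9 there), and, in shortened
form, the linear algebra that gives the splitting, the normal form and
the properties of the models (Lemmas 13, 18 and the proofs of Theorems 2
and 3 there). Rescaling a divergent sequence of matrices is a standard
device, used for instance by Furstenberg \cite{Fur}. Lemma~\ref{crit} is
analogous to Harris's criterion \cite[Proposition~1.3]{Harris} for strong
causality of a quotient.

\section{Preliminaries and statement of results}

Our notation mostly agrees with \cite{GM}. Let $V$ be a real vector space
of dimension $n\geq2$ with a symmetric bilinear form $\ell$ of signature
$(+,-,\dots,-)$. Put $q(v)=\ell(v,v)$ and write $\{q\geq0\}=C\cup(-C)$,
where $C$ is a closed convex cone. A vector $v\neq0$ is {\it timelike} if
$q(v)>0$ and {\it lightlike} if $q(v)=0$; a subspace is {\it spacelike}
if $q$ is negative definite on it. We fix an auxiliary norm $|\cdot|$ on
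$V$ and use the same symbol for the operator norm. Two standard facts
will be used repeatedly.
\begin{itemize}
\item[(A)] If $v_0\in C\setminus\{0\}$, $w\perp v_0$ and $q(w)\geq0$,
then $w\in\bbR v_0$.
\item[(B)] If $q\leq0$ on a linear subspace $D$, then every lightlike
vector of $D$ is orthogonal to $D$ (the Cauchy--Schwarz inequality).
\end{itemize}

For a group $\Ga$ of affine isometries of $V$ with identity $e$, we write
\[
\ga(v)=\la(\ga)v+\tau(\ga),\qquad G=\la(\Ga)\subset\OO(\ell),
\]
and call the vectors $\ga(v)-v$ {\it displacements}. As in \cite{GM}, $G$
is assumed to preserve $C$, which can be arranged by a double covering.
Except in Proposition~\ref{key}, $\Ga$ acts freely and properly, and
$\ka:V\to M=V/\Ga$ is the projection. The {\it future} and the {\it past}
of $\ka(v)$ are $\ka(v+C)$ and $\ka(v-C)$. The manifold $M$ is {\it
causal} if no closed piecewise smooth curve in it lifts to a curve with
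velocities in $C\setminus\{0\}$. Lifting curves and projecting segments,
one sees that this means
\begin{equation}\label{causal}
q(\ga(v)-v)<0\qquad\text{for all }v\in V,\ \ga\in\Ga\setminus\{e\}.
\end{equation}
A causal manifold is {\it strictly causal} if each of its points has a
neighbourhood that meets the past and the future of this point in
relatively closed sets.

We call $M$ and $\Ga$ {\it unipotent} if all elements of $G$ are
unipotent, and {\it elliptic} if $G$ is bounded. In the elliptic case,
averaging over the compact closure of $G$ gives a $G$-invariant Euclidean
inner product and a $G$-fixed timelike vector. Conversely, the stabilizer
of a timelike vector is compact.

The three theorems below are Theorems 1--3 of \cite{GM}. The first one
reduces the classification to unipotent manifolds.

\begin{theorem}\label{split}
Let $M=V/\Ga$ be strictly causal. After $\Ga$ is replaced by a suitable
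abelian subgroup of finite index, there are a point $\tilde o\in V$ and
a decomposition $V=V_0\oplus V_1$ such that
\begin{itemize}
\item[1)] $V_0$ and $V_1$ are $G$-invariant and mutually orthogonal,
$V_0$ is Lorentzian and $V_1$ is spacelike;
\item[2)] $\Ga$ preserves $U=\tilde o+V_0$ and is unipotent on it;
\item[3)] $\Ga$ acts faithfully on $U$, and $U/\Ga$ is strictly causal.
\end{itemize}
Thus, for some homomorphism $\al:\Ga\to\OO(\ell|_{V_1})$,
\begin{equation}\label{twist}
\ga(u+w)=\ga(u)+\al(\ga)w,\qquad u\in U,\ w\in V_1.
\end{equation}
Conversely, for any strictly causal $U/\Ga$ and any such $\al$, formula
\eqref{twist} defines a free and proper action with strictly causal
quotient.
\end{theorem}

To describe the unipotent groups, let $v_0\in C$ be lightlike. Choose a
lightlike $v_1$ with $\ell(v_0,v_1)=1$ and put
\[
l_0(v)=\ell(v,v_0),\qquad L=\bbR v_0,\qquad W=v_0^\bot,\qquad
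N=W\cap v_1^\bot.
\]
We identify the spacelike subspace $N$ with $W/L$. For $y\in N$ set
\begin{equation}\label{nu}
\nu(y)v=v+l_0(v)y-\bigl(\ell(v,y)+\tfrac12\,l_0(v)q(y)\bigr)v_0.
\end{equation}
Expanding, one checks that $\nu(y)$ is a unipotent isometry fixing $v_0$
and that $\nu(y)\nu(y')=\nu(y+y')$. By a lattice in a vector space we
mean a discrete subgroup that spans it. The model groups are the
following.
\begin{itemize}
\item[(i)] $\Ga$ is a lattice in a spacelike hyperplane $T$, and $x\in T$
acts by $\ga_x(v)=v+x$.
\item[(ii)] $\Ga$ is a lattice in a subspace $T\subseteq N$, and $x\in T$
acts by
\begin{equation}\label{model}
\ga_x(v)=\nu(ax)v+x-\tfrac12\,\ell(ax,x)v_0,
\end{equation}
where $a:T\to N$ is a linear mapping such that
\begin{gather}
\ell(ax,y)=\ell(x,ay)\qquad\text{for all }x,y\in T,\label{symm}\\
\ker(\one+sa)=0\qquad\text{for all }s\in\bbR.\label{free}
\end{gather}
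\end{itemize}
Translation lattices in spacelike subspaces of codimension at least two
are of type (ii), with $a=0$.

\begin{theorem}\label{unip}
A manifold $V/\Ga$ is unipotent and strictly causal if and only if $\Ga$
is conjugate, by an isometry of $V$, to a group of type {\rm(i)} or
{\rm(ii)}. Every group of these types acts freely and properly, and its
quotient is homeomorphic to $T/\Ga\times V/T$.
\end{theorem}

In \cite{GM} this is stated up to finite coverings. The proof below gives
directly the sharper form above, which is due to \cite[Theorem~1]{GMe}.

\begin{example}[\cite{GM}]\label{ex}
Let $n=4$ and let $e_1,e_2$ be a basis of $N$ orthonormal for $-\ell$.
The data $\Ga=\bbZ e_1$, $ae_1=e_2$ define a non-elliptic group of type
(ii). It is generated by $v\mapsto\nu(e_2)v+e_1$.
\end{example}

\begin{theorem}\label{four}
Up to isometry and multiplication of the metric by a positive constant,
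Example~\ref{ex} gives the only non-elliptic strictly causal manifold
$V/\Ga$ of dimension four.
\end{theorem}

The algebraic part of Theorem~\ref{split} is proved first.

\begin{proposition}[\cite{GM}]\label{virt}
If $V/\Ga$ is strictly causal, then $\Ga$ is virtually abelian.
\end{proposition}

It is deduced from the next statement, which is the core of the paper.

\begin{proposition}\label{key}
Let $\Ga$ be any group of affine isometries of $V$ without timelike
displacements. If $G$ is unbounded, then the function
$l_0=\ell(\,\cdot\,,v_0)$ is $\Ga$-invariant for some lightlike
$v_0\in C$.
\end{proposition}

We shall use Bieberbach's theorem in the following form: {\it every
discrete group of isometries of a Euclidean space, cocompact or not, has
an abelian subgroup of finite index} (see \cite[\S5.4]{Rat} or
\cite[Chapter~3]{Wolf}). Some such result is unavoidable, because
Proposition~\ref{virt} applies to the product of the time axis with any
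complete flat Riemannian manifold.

\section{Proof of results}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\ga\in\Ga$ and $g=\la(\ga)$. The displacements of $\ga$ form the
affine space $\tau(\ga)+V_\ga$, where $V_\ga=\im(g-\one)$. Their
multiples are dense in the linear space $D_\ga=\bbR\tau(\ga)+V_\ga$, so
$q\leq0$ on $D_\ga$. In particular $q(gv-v)\leq0$, that is,
\begin{equation}\label{lower}
\ell(gv,v)\geq q(v)\qquad\text{for all }g\in G,\ v\in V.
\end{equation}

Choose $g_k\in G$ such that $|g_k|\to\infty$ and $g_k/|g_k|$ converges to
an operator $A$; then $A\neq0$. Since $q(Av)=\lim q(v)/|g_k|^2=0$, the
image of $A$ is a lightlike line $L=\bbR v_0$, $v_0\in C$, by (A) and
(B). Write $Av=f(v)v_0$. Applying \eqref{lower} to $gg_k$, dividing by
$|g_k|$ and passing to the limit, we get
\[
f(v)\,\ell(gv_0,v)\geq0\qquad\text{for all }g\in G,\ v\in V.
\]
Two nonzero linear functions with nonnegative product are positive
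multiples of each other. Hence all the functions $\ell(gv_0,\,\cdot\,)$,
including $l_0$, are positive multiples of $f$. It follows that $G$
preserves $L$ and that
\begin{equation}\label{square}
\ell(Av,v)=c\,l_0(v)^2\qquad\text{for some }c>0.
\end{equation}

It remains to prove that $D_\ga\perp v_0$ for every $\ga$. If
$v_0\in D_\ga$, this is (B). Suppose that $v_0\notin D_\ga$. Then
$gv_0-v_0\in L\cap D_\ga=0$, whence $V_\ga\perp v_0$. As
$v_0\notin V_\ga$, the space $V_\ga$ is spacelike by (A). It is therefore
complementary to $V_\ga^\bot=\ker(g-\one)$, so some displacement
$b=\ga(p)-p$ is fixed by $g$. Then $\ga^m(p)=p+mb$ for all $m\in\bbZ$.
For any $\eta\in\Ga$ with linear part $h$, the vector
\[
\eta\ga^m(p)-\ga^{-m}(p)=m(hb+b)+\eta(p)-p
\]
joins two points of one orbit, so it is not timelike. Letting
$m\to\infty$ gives $q(hb+b)\leq0$, that is,
\[
\ell(hb,b)\leq-q(b)\qquad\text{for all }h\in G.
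\]
Taking $h=g_k$ and passing to the limit as before, we get
$\ell(Ab,b)\leq0$. By \eqref{square}, $b\perp v_0$. Thus
$D_\ga=\bbR b+V_\ga$ is orthogonal to $v_0$.
\end{proof}

From now on $\Ga$ acts freely and properly.

\begin{lemma}\label{crit}
$M$ is strictly causal if and only if every $v\in V$ has a neighbourhood
$O$ such that
\begin{equation}\label{strict}
q(\ga(v)-u)<0\qquad\text{for all }u\in O,\ \ga\in\Ga\setminus\{e\}.
\end{equation}
In particular, strict causality is inherited by subgroups of $\Ga$.
\end{lemma}

\begin{proof}
Since $\ka$ is a local homeomorphism, strict causality means that
\eqref{causal} holds and that, for each $v$, the two sets $\Ga v\pm C$
are closed near $v$. Condition \eqref{strict} implies \eqref{causal} and
shows that these sets coincide in $O$ with the closed sets $v\pm C$.

Conversely, let $M$ be strictly causal and suppose that \eqref{strict}
holds for no neighbourhood of $v$. Interchanging $C$ and $-C$ if
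necessary, we find $u_k\to v$ and $\ga_k\neq e$ with
$c_k=u_k-\ga_k(v)\in C$. Take $\eps>0$ so small that the open ball of
radius $2\eps$ about $v$ contains no other point of $\Ga v$ and meets
$\Ga v+C$ in a relatively closed set. Then $|c_k|\geq\eps$ for large $k$,
so
\[
u_k-\eps c_k/|c_k|\in\ga_k(v)+C.
\]
A subsequence of these points converges to $v-c$, where $c\in C$ and
$|c|=\eps$. Hence $v-c\in\ga(v)+C$ for some $\ga$. But then
$v-\ga(v)\in c+C\subset C\setminus\{0\}$, which contradicts
\eqref{causal}.
\end{proof}

Suppose that $l_0$ is $\Ga$-invariant for a lightlike $v_0$; equivalently,
$G$ fixes $v_0$ and $\tau(\Ga)\subset W$. Then $\Ga$ acts on each of the
spaces
\[
E_s=\{v\in V:\ l_0(v)=s\}/L,\qquad s\in\bbR.
\]
These are affine spaces over $W/L=N$. The form $-\ell$ makes them
Euclidean, and the action is isometric.

\begin{lemma}\label{slice}
If $M$ is strictly causal and $l_0$ is $\Ga$-invariant, then $\Ga$ acts
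on each $E_s$ freely and with discrete orbits.
\end{lemma}

\begin{proof}
Let $l_0(v)=s$ and let $O$ be as in Lemma~\ref{crit}. Since $q$ vanishes
on $L$, \eqref{strict} gives $\ga(v)\notin O+L$ for all $\ga\neq e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{virt}]
If $G$ is bounded, then $\Ga$ is a discrete group of isometries for a
Euclidean metric on $V$. Otherwise it is isomorphic to a discrete group
of isometries of $E_0$, by Proposition~\ref{key} and Lemma~\ref{slice}.
In both cases Bieberbach's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
By Proposition~\ref{virt} and Lemma~\ref{crit}, we may take $\Ga$
abelian. Consider the commuting linear operators
$\tilde\ga(v,t)=(\la(\ga)v+t\tau(\ga),\,t)$ on $V\oplus\bbR$. Their joint
Fitting decomposition is
\[
V\oplus\bbR=\tilde V_0\oplus V_1,\qquad
\tilde V_0=\bigcap_{\ga\in\Ga}\ker(\tilde\ga-\one)^{n+1},\qquad
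V_1=\sum_{\ga\in\Ga}\im(\tilde\ga-\one)^{n+1}.
\]
Each $\tilde\ga-\one$ takes values in $V$, so $V_1\subseteq V$. Hence
$\tilde V_0$ contains a point $(\tilde o,1)$, and $V=V_0\oplus V_1$ with
$V_0=\tilde V_0\cap V$. Both summands are $G$-invariant, and 2) holds
because $U\times\{1\}=\tilde V_0\cap(V\times\{1\})$.

For $u\in V_0$, $v\in V$ and $g\in G$ we have
$\ell(u,(g-\one)^nv)=\ell((g^{-1}-\one)^nu,v)=0$. Thus $V_0\perp V_1$.
The group $G$ fixes a nonzero vector of $C$: by averaging if $G$ is
bounded, and by Proposition~\ref{key} if it is not. This vector lies in
$V_0$, so $V_1$ is spacelike by (A), and 1) follows.

The action on $U$ is free and proper and inherits \eqref{strict}, which
gives 3). Conversely, if an action on $U$ is free and proper, then so is
the action \eqref{twist}. If it satisfies \eqref{strict} at $u$ with a
neighbourhood $O$, then \eqref{twist} satisfies \eqref{strict} at every
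point of $u+V_1$ with the neighbourhood $O+V_1$, because $V_1\perp V_0$
and $q\leq0$ on $V_1$.
\end{proof}

Two consequences of \eqref{nu} will be needed. First, for $x,y\in N$ and
$c\in\bbR$,
\begin{equation}\label{shift}
v\mapsto\nu(y)v+x+cv_0\quad\text{acts on $E_s$ as the translation by }
x+sy.
\end{equation}
Second, let $a$ be linear and $\ga_x(v)=\nu(ax)v+x+c(x)v_0$. Since
$\nu(ax)y=y-\ell(ax,y)v_0$, we have
\begin{equation}\label{cocycle}
\ga_x\ga_y=\ga_{x+y}\quad\Longleftrightarrow\quad
c(x+y)=c(x)+c(y)-\ell(ax,y).
\end{equation}

\begin{lemma}\label{normal}
If $M$ is strictly causal and unipotent and $l_0$ is $\Ga$-invariant,
then $\nu(z)\Ga\nu(z)^{-1}$ is of type {\rm(ii)} for some $z\in N$.
\end{lemma}

\begin{proof}
Let $g\in G$. A lightlike vector with $l_0=1$ is determined by its
component in $N$, so $gv_1=\nu(y)v_1$ for some $y\in N$. Then $\nu(-y)g$
fixes $v_0$ and $v_1$, and it acts on $N$ as $g$ acts on $W/L$. This
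action is orthogonal and unipotent, hence trivial. So $g=\nu(y)$, and
every $\ga\in\Ga$ has the form \eqref{shift}, with parameters $x(\ga)$,
$y(\ga)$, $c(\ga)$.

By Lemma~\ref{slice}, for each $s$ the mapping
$\ga\mapsto x(\ga)+sy(\ga)$ is an isomorphism of $\Ga$ onto a discrete
subgroup of $N$. Using $s=0$, identify $\Ga$ with a lattice in a subspace
$T\subseteq N$. Then $y$ is additive and extends to a linear mapping
$a:T\to N$. The space $(\one+sa)T$ contains a discrete subgroup of rank
$\dim T$, which proves \eqref{free}.

The equality on the right of \eqref{cocycle} holds on $\Ga$. It implies
\eqref{symm}, and then shows that $c(x)+\frac12\ell(ax,x)$ is additive.
So this function equals $\ell(x,z)$ for some $z\in T$. Conjugation by
$\nu(z)$ keeps the linear part $\nu(ax)$ and turns the translation part
$x+c(x)v_0$ into $x+(c(x)-\ell(x,z))v_0$. This is \eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unip}]
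Let $M$ be strictly causal and unipotent. If $G$ is unbounded, apply
Proposition~\ref{key} and Lemma~\ref{normal}. If $G$ is bounded, then it
is trivial and $\Ga$ is a lattice of translations in a subspace $T$.
Multiples of lattice vectors are dense in $T$, so $q\leq0$ on $T$. If $T$
is a spacelike hyperplane, we have type (i). Otherwise there is a
lightlike $v_0\perp T$: take it in $T^\bot$ if $T$ is spacelike, and in
$T$, by (B), if it is not. Lemma~\ref{normal} applies again.

Conversely, consider type (ii). By \eqref{symm} and \eqref{cocycle},
formula \eqref{model} defines a unipotent action of $T$, which preserves
$l_0$. For $v\in V$ and $s=l_0(v)$, \eqref{shift} gives
\begin{equation}\label{displ}
d_x:=\ga_x(v)-v\in(\one+sa)x+L.
\end{equation}
By \eqref{free}, there is a unique $\pi(v)\in T$ such that
$(\one+sa)\pi(v)$ is the orthogonal projection of $v$ to the spacelike
subspace $T_s=(\one+sa)T$. The mapping $\pi$ is continuous, and
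$\pi(\ga_x(v))=\pi(v)+x$ by \eqref{displ}. Therefore
$(x,v)\mapsto\ga_x(v)$ is an equivariant homeomorphism of $T\times S$
onto $V$, where
\[
S=\pi^{-1}(0)=\{sv_1+w:\ s\in\bbR,\ w\in W\cap T_s^\bot\}.
\]
The set $S$ is a vector bundle of rank $n-1-\dim T$ over $\bbR$, hence
homeomorphic to $V/T$. Thus $\Ga$ acts freely and properly, with quotient
$T/\Ga\times V/T$. For type (i) the same is clear, with $\pi$ the
orthogonal projection to $T$ and $d_x=x$.

Finally, fix $v$. For both types $q(d_x)$ is a negative definite
quadratic form in $x\in T$; for type (ii) this follows from \eqref{displ}
and \eqref{free}. Also, $d_x$ is a polynomial in $x$ of degree at most
two, and $|x|$ is bounded away from zero on $\Ga\setminus\{0\}$. Hence
there are $c_1,c_2>0$ such that
\[
q(d_x+w)=q(d_x)+2\ell(d_x,w)+q(w)\leq(-c_1+c_2|w|)\,|x|^2
\]
for all $x\in\Ga\setminus\{0\}$ and $|w|\leq1$. The right side is
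negative for small $w$, which is \eqref{strict}.
\end{proof}

The mapping $\pi$ also trivializes the bundle $V/\Ga\to U/\Ga$ of
Theorem~\ref{split} after a further finite covering. Indeed, pass to a
subgroup of finite index whose image under $\al$ lies in a torus. Then
$\al$ extends to a continuous homomorphism of $T$, and the mapping
$u+w\mapsto\al(-\pi(u))w$ is $\Ga$-invariant and is an isomorphism on
each fibre.

\begin{proof}[Proof of Theorem~\ref{four}]
By Proposition~\ref{key} and Lemma~\ref{slice}, $\Ga$ acts freely on the
Euclidean planes $E_s$. Let $\Ga^+$ be the subgroup, of index at most
two, that preserves the orientation of $W/L$. A rotation of a plane has a
fixed point, so $\la(\Ga^+)$ is trivial on $W/L$, as well as on $L$ and
$V/W$. Thus $\Ga^+$ is unipotent, and by Lemma~\ref{normal} we may assume
that it is of type (ii). Here $a\neq0$, since $G$ is unbounded. By
\eqref{free}, $a$ has no eigenvector with a nonzero real eigenvalue, and
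in view of \eqref{symm} this excludes $T=N$. Hence $\dim T=1$, and
$x,ax$ is a basis of $N$ for every nonzero $x\in T$.

Let $\ga\in\Ga\setminus\{e\}$. Then $\ga^2=\ga_x\in\Ga^+$, and $x\neq0$
because an affine involution has a fixed point. As $\ga$ commutes with
$\ga_x$, its linear part on $W/L$ fixes $x+sax$ for all $s$, and so is
trivial. Therefore $\Ga=\Ga^+$.

Let $\ga_x$ generate $\Ga$, put $y=ax$, and choose $s$ such that
$x'=x+sy$ is orthogonal to $y$. Then
\[
\ga_x(sv_1)-sv_1=x'-\tfrac12\,\ell(y,x')v_0=x'.
\]
With the origin at $sv_1$, the generator becomes $v\mapsto\nu(y)v+x'$.
Replacing $v_0,v_1$ by $tv_0,v_1/t$, $t>0$, replaces $y$ by $y/t$ in this
formula, and conjugation by a dilation of $V$ rescales $x'$ alone. So we
can make $q(x')=q(y)=-1$, which is Example~\ref{ex}.
\end{proof}

\end{document}
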